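# Coupled gravitational and electromagnetic perturbations of accelerating Reissner–Nordström spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a symmetric Regge–Wheeler system, without lower order terms, for the coupled gravitational and electromagnetic perturbations of the charged C-metric. No symmetry is imposed on the perturbation. For subextremal black holes accelerated by strings, with $\Lambda\ge0$, we prove that the system has a coercive energy, with no smallness assumption on the charge or the acceleration. The gauge-invariant quantities decay faster than any power of time, and every non-stationary mode of the linearized Einstein–Maxwell equations that does not decay is pure gauge. The main step is a spectral gap for a Dirac operator on a sphere with conical points.

## Introduction

The stability problem for charged black holes concerns solutions $(g,\mathbf F)$ of the Einstein–Maxwell equations, possibly with a cosmological constant $\Lambda$. On a charged background, gravitational and electromagnetic waves are coupled already at the linear level. The first task is therefore to find gauge-invariant quantities that satisfy a closed system with a positive energy.

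For Reissner–Nordström, such equations were found mode by mode by Moncrief [17] and Chandrasekhar [1]. Giorgi [9] derived a coupled Regge–Wheeler system in physical space, using a transformation of the kind employed on Schwarzschild in [3]. That system is not symmetric and contains lower order terms. She later replaced it by a symmetric one and proved linear stability for all $|Q|<M$ [10], and she derived generalized Regge–Wheeler equations on Kerr–Newman [11]. For $\Lambda>0$, slowly rotating charged black holes are nonlinearly stable by a theorem of Hintz [13].

Recently Hintz [14] separated the coupled equations on Kerr–Newman and proved their mode stability on the real axis. Gray and Ovcharenko [12] and Furugori and Yoshida [8] extended the separation to the Plebański–Demiański family, which includes accelerating black holes. Mode stability is mentioned in [12] as a possible future application. The earlier work on perturbations of accelerating black holes that we know of treats test fields or vacuum backgrounds; see for example [5, 16, 19].

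In this paper we treat the coupled problem on the charged C-metric, which describes a uniformly accelerated Reissner–Nordström black hole. We find a pair $\mathfrak q=(\mathfrak q_2,\mathfrak q_1)$ of gauge-invariant quantities satisfying

$$
\square_2\,\mathfrak q+\frac{F'(y)-F'(Z)}{y-Z}\,\mathfrak q=0. \tag{0.1}
$$

Here $y$ is the inverse radius, $F$ is the quartic polynomial in the metric, $\square_2$ is the wave operator in $(t,y)$, and $Z$ is a first order self-adjoint angular operator. The system is derived in Theorem 4.2. At zero acceleration it becomes the symmetric system of [10], which refines that of [9].

The potential in (0.1) need not be positive. However, its form shows that the energy is coercive if the spectrum of $Z$ avoids the interval between the smallest and largest zeros of $F'$. We prove this gap whenever the conical singularities on the axis are strings, that is, angle deficits (Theorem 5.4). For the whole subextremal range, and under the axis condition of Definition 6.1, we deduce:

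- boundedness of the energy, and decay faster than any polynomial for all eight radiative invariants (Theorem 6.5);
- mode stability for the full linearized Einstein–Maxwell equations (Theorem 7.2).

The first order equations of Section 2 are Chandrasekhar's, and the separability expressed by Proposition 3.1 is covered by [8, 12], following [14]. To our knowledge, the system (0.1) with nonzero acceleration, the gap and the two stability theorems are new. We do not treat rotation or struts, we do not estimate the metric perturbation in a fixed gauge, and we do not classify stationary perturbations.

## 1. Accelerating electrovacuum spacetimes

### 1.1 The charged C-metric

Fix $M>0$, $Q\neq0$, $\alpha\ge0$, $\Lambda\in\mathbb R$ and $C>0$. The charged C-metric [20, Ch. 14] is

$$
g=\Omega^{-2}\Big(F\,dt^2-\frac{dy^2}{F}-\frac{dx^2}{G}-G\,d\varphi^2\Big),\qquad \mathbf F=Q\,dt\wedge dy,
$$

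where $z=-\alpha x$, $\Omega=y-z$, and

$$
F(y)=(y^2-\alpha^2)(1-2My+Q^2y^2)-\tfrac{\Lambda}{3},\qquad G(x)=(1-x^2)(1+2\alpha Mx+\alpha^2Q^2x^2).
$$

The angular variables range over $S=(-1,1)\times\mathbb R/2\pi C\mathbb Z$, with metric $G^{-1}dx^2+G\,d\varphi^2$ and area form $dx\,d\varphi$. The cone angles at $x=\pm1$ are $2\pi CP_\pm$, where $P_\pm=1\pm2\alpha M+\alpha^2Q^2$. For $\alpha=0$ and $C=1$ this is Reissner–Nordström–(anti-)de Sitter with $y=1/r$.

Direct differentiation gives $\alpha G'(x)=F'(z)$ and $G''(x)=-F''(z)$. We set $\Sigma=3M/(2Q^2)$ and

$$
V(y,\zeta)=\frac{F'(y)-F'(\zeta)}{y-\zeta}=4Q^2(y^2+y\zeta+\zeta^2)-6M(y+\zeta)+2(1-\alpha^2Q^2).
$$

The partial derivatives of $V$ satisfy

$$
\partial_1V=4Q^2(2y+\zeta-\Sigma),\qquad \partial_2V=4Q^2(y+2\zeta-\Sigma),\qquad V+(y-\zeta)\partial_1V=F''(y). \tag{1.1}
$$

**Definition 1.1.** The black hole is *subextremal* if $F$ has four simple real zeros and the middle two, $y_A<y_H$, satisfy $\alpha\le y_A$. It is *supported by strings* if $CP_\pm\le1$.

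The exterior is $y\in I=[y_A,y_H]$. It lies between the acceleration (or cosmological) horizon $y_A$ and the event horizon $y_H$. For $\Lambda=0$, subextremality means $|Q|<M$ and $0<\alpha<1/r_+$, where $r_+=M+\sqrt{M^2-Q^2}$. The usual choice $C=1/P_+$ is supported by strings.

In the subextremal case the zeros $c_1,c_2,c_3$ of $F'$ satisfy

$$
c_1<y_A<c_2<y_H<c_3,\qquad |z|\le\alpha<c_2 .
$$

If $\alpha>0$, then $F(-\alpha)=F(\alpha)$ forces $c_1\in(-\alpha,\alpha)$. It follows that $G>0$ on $(-1,1)$ and $P_\pm>0$. If $\alpha=0$, then $c_1=0$. In both cases $\Lambda=-3F(\alpha)\ge0$.

Sections 2–4 are local and use neither condition of Definition 1.1. Sections 5–7 assume both.

### 1.2 Null frame and weighted operators

We use the GHP formalism [18, §4.12] and the tetrad

$$
l=\frac{\Omega}{\sqrt{2F}}(\partial_t-F\partial_y),\qquad n=\frac{\Omega}{\sqrt{2F}}(\partial_t+F\partial_y),\qquad \mathbf m=\frac{\Omega}{\sqrt{2G}}(G\partial_x+i\partial_\varphi).
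$$

On quantities of boost weight $w$ and spin weight $j$, define

$$
D=F^{-1/2}\big(\partial_t-F\partial_y+\tfrac w2F'\big),\qquad D'=F^{-1/2}\big(\partial_t+F\partial_y+\tfrac w2F'\big),
$$

$$
L=G^{-1/2}\big(G\partial_x+i\partial_\varphi-\tfrac j2G'\big),\qquad L'=G^{-1/2}\big(G\partial_x-i\partial_\varphi+\tfrac j2G'\big).
$$

These are $\sqrt2$ times the GHP operators of the product metric $\Omega^2g$. The operators $D,L$ raise $w,j$ respectively, and $D',L'$ lower them. The first pair commutes with the second, and the formal adjoint of $L$ is $-L'$. From the formulas one checks

$$
DD'-D'D=-wF''(y),\qquad L'L-LL'=jF''(z), \tag{1.2}
$$

$$
DDy=D'D'y=0,\qquad Lz=L'z=-\alpha\sqrt G,\qquad LLz=L'L'z=0,\qquad L'Lz=-F'(z). \tag{1.3}
$$

For $w=0$ we have $D'D=\square_2:=F^{-1}\big(\partial_t^2-(F\partial_y)^2\big)$. For $j=0$, $L'L$ is the Laplacian $\Delta$ of $S$.

By conformal rescaling, the GHP operators of $g$ are

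$$
\begin{aligned}
\sqrt2\,\text{þ}&=\Omega^{1-w}D\,\Omega^{w},&\qquad \sqrt2\,\text{þ}'&=\Omega^{1+w}D'\,\Omega^{-w},\\
\sqrt2\,\eth&=\Omega^{1-j}L\,\Omega^{j},&\qquad \sqrt2\,\eth'&=\Omega^{1+j}L'\,\Omega^{-j}.
\end{aligned} \tag{1.4}
$$

The nonvanishing weighted spin coefficients and curvature components, apart from the scalar curvature, are

$$
\sqrt2\,(\rho,\rho',\tau,\tau')=(D\Omega,D'\Omega,L\Omega,L'\Omega),\qquad \Psi_2=\Omega^3\big(Q^2(y+z)-M\big),\qquad \Phi_{11}=\tfrac12Q^2\Omega^4. \tag{1.5}
$$

Note that $\rho,\rho'$ are real and $\bar\tau=\tau'$.

## 2. Main equations in electrovacuum

Consider any solution of the Einstein–Maxwell equations whose Maxwell field is non-null. Choose $l,n$ along the principal directions of that field, so that $\phi_0=\phi_2=0$. This is Chandrasekhar's phantom gauge [1]. The only nonzero component of the trace-free Ricci tensor is then $\Phi_{11}$.

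**Proposition 2.1.** *In this frame the following equations and their primed versions hold:*

$$
\begin{aligned}
(\text{þ}-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa&=\Psi_0,\\
(\text{þ}-4\rho)\Psi_1-(\eth'-\tau')\Psi_0&=-(3\Psi_2-2\Phi_{11})\kappa,\\
(\text{þ}'-\rho')\Psi_0-(\eth-4\tau)\Psi_1&=(3\Psi_2+2\Phi_{11})\sigma,\\
(\text{þ}'+2\rho'-\bar\rho')\kappa-(\eth'+2\tau'-\bar\tau)\sigma&=-2\Psi_1 .
\end{aligned} \tag{2.1}
$$

*Proof.* The first equation is a Ricci identity, and the next two are Bianchi identities [18, §4.12]. Maxwell's equations read

$$
\text{þ}\phi_1=2\rho\phi_1,\qquad \eth\phi_1=2\tau\phi_1,\qquad \text{þ}'\phi_1=2\rho'\phi_1,\qquad \eth'\phi_1=2\tau'\phi_1. \tag{2.2}
$$

The commutator $[\text{þ},\eth]$ applied to $\frac12\log\phi_1$ therefore gives

$$
\text{þ}\tau-\eth\rho=\bar\rho\tau+\sigma\tau'-\bar\tau'\rho-\kappa\rho'.
$$

To obtain the last equation, eliminate $\text{þ}\tau$ and $\eth\rho$ with the Ricci identities

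$$
\text{þ}\tau-\text{þ}'\kappa=(\tau-\bar\tau')\rho+(\bar\tau-\tau')\sigma+\Psi_1,\qquad \eth\rho-\eth'\sigma=(\rho-\bar\rho)\tau+(\bar\rho'-\rho')\kappa-\Psi_1.\qquad\blacksquare
$$

## 3. Perturbations of the C-metric and invariant quantities

A *linear perturbation* is a pair $(\dot g,\dot{\mathbf F})$ such that $(g+\epsilon\dot g,\mathbf F+\epsilon\dot{\mathbf F})$ solves the Einstein–Maxwell equations modulo $O(\epsilon^2)$. Since $Q\ne0$, the aligned frame is determined up to boosts and spins.

The quantities $\kappa,\sigma,\Psi_0,\Psi_1$ vanish on the background. Their linearizations, which we denote by the same letters, are therefore invariant under infinitesimal diffeomorphisms, boosts and spins. We group them as

$$
X=\begin{pmatrix}X_2\\X_1\end{pmatrix}=\begin{pmatrix}\sqrt2\,\Omega^{-3}\Psi_0\\-2Q\,\Omega^{-1}\kappa\end{pmatrix},\qquad
Y=\begin{pmatrix}Y_2\\Y_1\end{pmatrix}=\begin{pmatrix}\Omega^{-1}\sigma\\(\sqrt2\,Q)^{-1}\Omega^{-3}\Psi_1\end{pmatrix}.
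$$

The subscript is the spin weight. The boost weights of $X$ and $Y$ are $2$ and $1$. On such pairs we define

$$
Z=\begin{pmatrix}z&\frac1{2Q}L\\-\frac1{2Q}L'&\Sigma-2z\end{pmatrix}.
$$

This operator commutes with $D$, $D'$ and $y$.

**Proposition 3.1.** *Every linear perturbation satisfies*

$$
DY=(y-Z)X,\qquad D'X=\partial_1V(y,Z)\,Y. \tag{3.1}
$$

*Proof.* The system (2.1) is linear and homogeneous in the four invariants. In its linearization the operators and coefficients therefore take their background values. By (1.5),

$$
3\Psi_2-2\Phi_{11}=2Q^2\Omega^3(y+2z-\Sigma),\qquad 3\Psi_2+2\Phi_{11}=2Q^2\Omega^3(2y+z-\Sigma).
$$

By (1.4) and (1.5), the four operators acting on $\sigma,\kappa$ in (2.1) have the form $2^{-1/2}\Omega^2\mathcal D\,\Omega^{-1}$. The four acting on $\Psi_0,\Psi_1$ have the form $2^{-1/2}\Omega^4\mathcal D\,\Omega^{-3}$. In each case $\mathcal D$ is the corresponding one of $D,D',L,L'$. The equations become, in order,

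$$
\begin{aligned}
DY_2&=(y-z)X_2-\tfrac1{2Q}LX_1,\\
DY_1&=(y+2z-\Sigma)X_1+\tfrac1{2Q}L'X_2,\\
D'X_2&=4Q^2(2y+z-\Sigma)Y_2+2Q\,LY_1,\\
D'X_1&=8Q^2(y-z)Y_1-2Q\,L'Y_2 .
\end{aligned} \tag{3.2}
$$

By (1.1), this is (3.1). ∎

**Remark 3.2.** The invariants $\kappa',\sigma',\Psi_4,\Psi_3$ define pairs $\underline X,\underline Y$ of boost weights $-2,-1$. They satisfy (3.2) with $D\leftrightarrow D'$ and $L\leftrightarrow L'$. After the reflection $\varphi\mapsto-\varphi$, their angular operator is again $Z$. Every argument below applies to them, with the roles of the two horizons exchanged.

## 4. System of equations for the coupled perturbations

### 4.1 The Chandrasekhar transformation

Define $\mathfrak q=D'Y$. It has boost weight zero.

**Lemma 4.1.** *We have $D\mathfrak q=(D'y)X-V(y,Z)Y$.*

*Proof.* By (1.2) with $w=1$, and by (3.1),

$$
DD'Y=D'\big((y-Z)X\big)-F''(y)Y=(D'y)X+\big((y-Z)\partial_1V-F''(y)\big)Y.
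$$

The last bracket equals $-V$ by (1.1). ∎

**Theorem 4.2.** *For every linear perturbation of the charged C-metric, the gauge-invariant pair $\mathfrak q$ satisfies*

$$
\square_2\mathfrak q+V(y,Z)\,\mathfrak q=0. \tag{4.1}
$$

*In components, this is the formally symmetric system*

$$
\begin{aligned}
\Big(\square_2-LL'+4Q^2(y^2+yz+z^2)-6M(y+z)+2(1-\alpha^2Q^2)\Big)\mathfrak q_2&=-2Q\,\Omega^{-1}L(\Omega^2\mathfrak q_1),\\
\Big(\square_2-LL'+4Q^2\Omega^2\Big)\mathfrak q_1&=2Q\,\Omega^2L'(\Omega^{-1}\mathfrak q_2).
\end{aligned} \tag{4.2}
$$

*Proof.* Apply $D'$ to Lemma 4.1. Since $D'D'y=0$, we get

$$
D'D\mathfrak q=(D'y)\big(D'X-\partial_1V\,Y\big)-V\mathfrak q .
$$

The bracket vanishes by (3.1), which proves (4.1).

For the components, write

$$
V(y,Z)=4Q^2\big(Z^2+(y-\Sigma)Z+y^2-\Sigma y\big)+2(1-\alpha^2Q^2).
$$

The off-diagonal entries are $2Q(\Omega L+2(L\Omega))$ and $-2Q(\Omega L'-(L'\Omega))$. The upper diagonal entry is the one displayed in (4.2). The lower one is $-L'L+F''(z)+4Q^2\Omega^2$, which equals $-LL'+4Q^2\Omega^2$ by (1.2). ∎

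### 4.2 Case of perturbation of Reissner–Nordström spacetime

For $\alpha=0$ we have $\Omega=y=1/r$, and (4.2) becomes

$$
\Big(\square_2-LL'+2-\frac{6M}r+\frac{4Q^2}{r^2}\Big)\mathfrak q_2=-\frac{2Q}rL\mathfrak q_1,\qquad
\Big(\square_2-LL'+\frac{4Q^2}{r^2}\Big)\mathfrak q_1=\frac{2Q}rL'\mathfrak q_2 .
$$

In the aligned frame, the quantity $\mathfrak f$ of [9] is a multiple of the shear. Up to constants, $\mathfrak q_2$ and $\mathfrak q_1$ are the spin-weighted forms of $r\mathfrak q^{\mathbf F}$ from [9] and $r\mathfrak p$ from [10]. The other unknown of [9] corresponds to $D'D'X_2$. By (3.1) it is determined by $\mathfrak q$ and $Y$.

## 5. The spectrum of the angular operator

In this section norms and inner products are those of $L^2(S)$. We give $L$, acting on spin weight $1$, the domain $\operatorname{Dom}L$ obtained by closure from $C_c^\infty(S)$. We give $L'=-L^*$, acting on spin weight $2$, its maximal domain. Then $Z$ is self-adjoint on $\operatorname{Dom}L^*\oplus\operatorname{Dom}L$.

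Fourier modes are $e^{im\varphi}$ with $Cm\in\mathbb Z$. Near the pole $x=\pm1$, put $\theta=(1\mp x)^{1/2}$ and $\nu=\pm m/P_\pm$. The string condition gives

$$
\nu=0\quad\text{or}\quad|\nu|\ge1. \tag{5.1}
$$

**Lemma 5.1.**

1. *If $\eta\in L^2$ has spin weight $1$ or $2$ and $L'\eta=0$, then $\eta=0$.*
2. *If $\eta$ has spin weight $1$, is bounded, and $L\eta\in L^2$, then $\eta\in\operatorname{Dom}L$.*
3. *If $\eta\in\operatorname{Dom}L$, then $L'\eta\in L^2$ and $\int_SL'\eta=0$.*
4. *$Z$ has compact resolvent.*

*Proof.* (1) Each Fourier mode of $\eta$ is a multiple of $G^{-j/2}\exp(-m\int dx/G)$, which behaves like $\theta^{\nu-j}$. At one of the poles $\nu\le0$, and there this function is not in $L^2(\theta\,d\theta)$.

(2) Multiply by logarithmic cutoffs at the poles, whose gradients tend to zero in $L^2$, and then mollify.

(3) For $\eta\in C_c^\infty$, (1.2) gives

$$
\|L'\eta\|^2=\|L\eta\|^2+\int F''(z)|\eta|^2,
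$$

and $\int L'\eta=0$. Both identities pass to the closure.

(4) By the last identity, the graph norm of $L$ controls $\|\nabla\eta\|$. It therefore controls $|\eta|$ in $H^1$, and so in $L^4$, because $S$ is bi-Lipschitz to the round sphere minus its poles. This prevents concentration at the poles. Rellich's theorem then shows that $\operatorname{Dom}L$ embeds compactly in $L^2$.

Thus $L^*L$ has compact resolvent. So does $LL^*$, which has the same nonzero spectrum with multiplicities and has no kernel by (1). The diagonal part of $Z$ is bounded, and the claim follows. ∎

We call $u=u(x)e^{im\varphi}$ *regular* if, near each pole, $u(x)$ is $\theta^{|\nu|}$ times an analytic function of $\theta^2$.

**Lemma 5.2.** *Let $(v_2,v_1)$ be an eigenvector of $Z$ with eigenvalue $\zeta$ and azimuthal number $m$. Then $u=L'v_1$ is nonzero, is regular, has mean zero, and satisfies*

$$
\Delta u+V(z,\zeta)u=0. \tag{5.2}
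$$

*Proof.* The eigenvalue equations are

$$
Lv_1=2Q(\zeta-z)v_2,\qquad 2Q\,L'v_2=-\partial_1V(z,\zeta)\,v_1. \tag{5.3}
$$

If $u=0$, Lemma 5.1(1) gives $v_1=0$ and then $v_2=0$. By Lemma 5.1(3), $u$ lies in $L^2$ and has mean zero.

From (1.2), (5.3) and (1.1),

$$
Lu=L'Lv_1-F''(z)v_1=-2Q(L'z)v_2-Vv_1 .
$$

In particular $Lu\in L^2$. Applying $L'$ and using $L'L'z=0$ together with (5.3), we obtain (5.2).

As an ODE in $x$, (5.2) has regular singular points at the poles, with solutions behaving like $\theta^{\pm|\nu|}$, or like $1$ and $\log\theta$ if $m=0$. By (5.1), $\theta^{-|\nu|}\notin L^2$ when $m\neq0$. The logarithm is excluded by $Lu\in L^2$. ∎

The next identity is of Teukolsky–Starobinsky type.

**Proposition 5.3.** *Let $u=u(x)e^{im\varphi}$ be any regular solution of (5.2). Set $A_1=(z-\zeta)Lu-(Lz)u$ and $A_2=LLu$. Then*

$$
\|A_2\|^2+4Q^2\|A_1\|^2=\big(F'(\zeta)+2\alpha m\big)\int_S\partial_2V(z,\zeta)\,|u|^2. \tag{5.4}
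$$

*Proof.* By (1.2), (5.2) and (1.1),

$$
L'A_2=-L(Vu)+F''(z)Lu=\partial_1V\,A_1.
$$

By (1.3) and $Lu-L'u=-2mG^{-1/2}u$,

$$
L'A_1=-\alpha\sqrt G\,(Lu-L'u)-(z-\zeta)Vu+F'(z)u=\big(F'(\zeta)+2\alpha m\big)u.
$$

We also have $4Q^2(z-\zeta)-\partial_1V=-\partial_2V$ and $L(\partial_2V)=4Q^2Lz$. Integrating by parts twice,

$$
\begin{aligned}
\|A_2\|^2+4Q^2\|A_1\|^2&=\big\langle-\partial_1V\,Lu+4Q^2(z-\zeta)Lu-4Q^2(Lz)u,\;A_1\big\rangle\\
&=-\big\langle L(\partial_2V\,u),A_1\big\rangle=\big\langle\partial_2V\,u,\;L'A_1\big\rangle .
\end{aligned}
$$

This gives (5.4), provided the boundary terms vanish.

These terms are bounded by constant multiples of $\theta|Lu||A_2|$ and $\theta|u||A_1|$. Near a pole, $L$ maps $\theta^p(1+O(\theta^2))$ to a fixed multiple of $\theta^{p-1}\big(p+\nu-j+O(\theta^2)\big)$. Hence the coefficient of $\theta^{|\nu|-2}$ in $A_2$ contains the factor $(|\nu|+\nu)(|\nu|+\nu-2)$. By (5.1) there are three cases.

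- If $|\nu|>1$, both boundary terms are $O(\theta^{2|\nu|-2})$.
- If $|\nu|=1$, the factor vanishes. Then $A_2=O(\theta)$ and $Lu=O(1)$.
- If $\nu=0$, then $Lu=O(\theta)$ and $A_2=O(1)$.

In each case both terms tend to zero. ∎

**Theorem 5.4.** *For a subextremal black hole supported by strings, $Z$ has no spectrum in $[c_1,c_3]$.*

*Proof.* Let $\zeta$ and $u$ be as in Lemma 5.2, and put

$$
H(c)=\int_S|\nabla u|^2-V(z,c)|u|^2 .
$$

This is a strictly concave quadratic polynomial in $c$, and $H(\zeta)=0$ by (5.2).

For $i=2,3$, the function $c_i-z$ is positive. By (1.3) it is annihilated by $\Delta+V(z,c_i)$. Hence

$$
H(c_i)=\int_S(c_i-z)^2\Big|\nabla\frac u{c_i-z}\Big|^2>0.
$$

The inequality is strict because $u$ is nonzero and has mean zero. By concavity, either $\zeta>c_3$, or $\zeta<c_2$ and $H'(\zeta)>0$.

Suppose $\zeta<c_2$. The integral in (5.4) equals $-H'(\zeta)$ and is negative. Both $u(x)e^{im\varphi}$ and $u(x)e^{-im\varphi}$ are regular solutions of (5.2). Applying (5.4) to each gives

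$$
F'(\zeta)\le-2\alpha|m|.
$$

Since $F'>0$ on $(c_1,c_2)$, we conclude that $\zeta\le c_1$.

It remains to exclude $\zeta=c_1$. In that case $\alpha m=0$, and $A_1=0$ by (5.4).

If $\alpha>0$, then $m=0$, and $A_1=0$ makes $u$ a multiple of $z-c_1$. Since $u$ has mean zero, $c_1=0$. This contradicts $F'(0)=2M\alpha^2>0$.

If $\alpha=0$, then $z=\zeta=0$, and (5.3) gives $Lv_1=0$ and $L'v_2=2Q\Sigma v_1$. Therefore $2Q\Sigma\|v_1\|^2=-\langle v_2,Lv_1\rangle=0$, which contradicts $u\ne0$. ∎

## 6. Boundedness and decay

### 6.1 Regular coordinates

Let $\beta(y)$ be the affine function with $\beta(y_A)=-1$ and $\beta(y_H)=1$. Put $a=1+\beta$, $b=1-\beta$ and $f=F/(ab)$. The function $f$ is smooth and positive on $I$.

Define $t_*$ by $dt_*=dt-\beta F^{-1}dy$. Its level sets are spacelike and cross both future horizons. From now on we use the coordinates $(t_*,y)$ and write $T=\partial_{t_*}$. We also multiply each quantity of boost weight $w$ by $(b/a)^{w/2}$, which expresses it in a frame regular at both horizons. In this frame

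$$
\sqrt f\,D'=T+af\partial_y+w\big(a'f+\tfrac12af'\big),\qquad \sqrt f\,D=T-bf\partial_y+w\big(b'f+\tfrac12bf'\big). \tag{6.1}
$$

**Definition 6.1.** A linear perturbation, smooth away from the axis, is *admissible* if the components of $X,Y,\underline X,\underline Y$ and all their $(t_*,y)$-derivatives satisfy the following, locally uniformly on $[0,\infty)\times I$. Those of spin weight $\pm1$ are bounded on $S$, and those of spin weight $\pm2$ are bounded in $L^2(S)$.

At a regular axis, smoothness of the perturbation implies this condition. At a string, it allows the curvature $\Psi_0$ to be unbounded. For $\Lambda=0$, it includes a fall-off condition at the one point $(y,x)=(\alpha,-1)$ where $\Omega=0$.

By (3.2) and Lemma 5.1(2), admissible $X,Y$ are smooth functions of $(t_*,y)$ with values in $\operatorname{Dom}Z$. We may therefore expand them in an orthonormal eigenbasis of $Z$. The coefficients satisfy (3.1) with $Z$ replaced by the eigenvalue $\zeta$. The corresponding coefficient $\psi$ of $\mathfrak q$ satisfies $D'D\psi=DD'\psi=-V\psi$, that is,

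$$
f^{-1}T^2\psi+2\beta\,T\partial_y\psi+\beta'T\psi-\partial_y(F\partial_y\psi)+V(y,\zeta)\psi=0. \tag{6.2}
$$

We write $\lambda=1+\zeta^2$. Norms of coefficients are taken in $L^2(I,dy)$, and implicit constants do not depend on $\zeta$.

### 6.2 Energy and transport estimates

**Proposition 6.2.** *The energy*

$$
E=\int_If^{-1}|T\psi|^2+F|\partial_y\psi|^2+V|\psi|^2\,dy
$$

*satisfies*

$$
\frac{dE}{dt_*}=-2|T\psi|^2\big|_{y_A}-2|T\psi|^2\big|_{y_H},\qquad E\simeq\int_I|T\psi|^2+F|\partial_y\psi|^2+\lambda|\psi|^2\,dy. \tag{6.3}
$$

*Proof.* For the first statement, multiply (6.2) by $T\bar\psi$, take the real part and integrate.

For the second we use a ground state substitution, as in the $S$-deformation method of [15]. Since $\zeta\notin I$ and $F$ vanishes on $\partial I$,

$$
\int_IF|\partial_y\psi|^2+V|\psi|^2=\int_IF(y-\zeta)^2\Big|\partial_y\frac{\psi}{y-\zeta}\Big|^2+\frac{F'(\zeta)}{\zeta-y}|\psi|^2. \tag{6.4}
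$$

By Theorem 5.4, the spectrum lies at a positive distance from $[c_1,c_3]$. Hence $F'(\zeta)/(\zeta-y)\gtrsim\lambda$ on $I$. Together with $|V|\lesssim\lambda$, this gives the equivalence. ∎

The endpoint $c_1$ is the exact threshold. For $c_1<\zeta<y_A$, the choice $\psi=y-\zeta$ would make (6.4) negative.

**Lemma 6.3.** *There is $c>0$ such that, for $\eta$ of boost weight $1$ or $2$,*

$$
\|\eta(t_*)\|\lesssim e^{-ct_*}\|\eta(0)\|+\int_0^{t_*}e^{-c(t_*-t')}\|D'\eta(t')\|\,dt'.
$$

*The same holds for boost weight $-1$ or $-2$, with $D$ in place of $D'$.*

*Proof.* This is a red-shift estimate in the sense of [4]. Multiply $\sqrt f\,D'\eta$ by $2e^{-Ky}\bar\eta$, take the real part and integrate over $I$, using (6.1). The boundary term is nonnegative at $y_H$ and zero at $y_A$. The coefficient of $e^{-Ky}|\eta|^2$ in the bulk is

$$
(2w-1)a'f+(w-1)af'+Kaf .
$$

It is positive at $y_A$, where $a=0$, and so it is positive on $I$ for large $K$. Grönwall's inequality gives the estimate. For $D$, use the weight $e^{Ky}$ and exchange the endpoints. ∎

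Define the nondegenerate energy

$$
\mathcal E=\|T\psi\|^2+\|\partial_y\psi\|^2+\lambda\|\psi\|^2\simeq\|D\psi\|^2+\|D'\psi\|^2+\lambda\|\psi\|^2 .
$$

**Proposition 6.4.** *For every integer $N\ge0$,*

$$
\mathcal E(t_*)\lesssim_N\lambda^{3N+1}(1+t_*)^{-N}\mathcal E(0).
$$

*Proof. Step 1: a fixed eigenvalue.* Equation (6.2) has no incoming characteristics at $\partial I$. It defines a strongly continuous semigroup on $H^1(I)\times L^2(I)$.

We use two facts from [6, V.3.7 and V.3.9]. A compact perturbation of the generator of a quasi-compact semigroup generates a quasi-compact semigroup. A quasi-compact semigroup decays exponentially if its generator has no eigenvalue with nonnegative real part.

If $V$ is replaced by $0$, Lemma 6.3 shows that $D\psi$ and $D'\psi$ decay exponentially. That semigroup is then within $O(e^{-ct_*})$ of a rank one operator, so it is quasi-compact. The potential term is a compact perturbation of its generator.

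Suppose that $e^{st_*}u(y)$ solves (6.2), with $u\in H^1$ and $\operatorname{Re}s\ge0$. At each endpoint the indicial roots are $0$ and $-2s/|F'|$, with a logarithm if $s=0$. The second solution is not in $H^1$. Thus $u$ is smooth on $I$, and it is nonzero at the endpoints unless $u\equiv0$.

If $s\ne0$ and $u\not\equiv0$, then (6.3) makes $E$ strictly decreasing. This is impossible, since $E(t_*)=e^{2t_*\operatorname{Re}s}E(0)$ and $E(0)>0$. If $s=0$, multiplying (6.2) by $\bar u$ shows that (6.4) vanishes, so $u=0$. Hence $\mathcal E$ decays exponentially for each fixed $\zeta$.

*Step 2: large eigenvalues.* We may take $\psi$ real. Put $U=FV$ and $R=\beta T-F\partial_y$, so that $T^2\psi-R^2\psi+U\psi=0$.

As $|\zeta|\to\infty$, we have $U/(4Q^2\zeta^2)\to F$ in $C^2(I)$. The only critical point of $F$ in $I$ is the nondegenerate maximum $c_2$. For large $\lambda$, the function $U$ therefore has a unique critical point $y_\zeta$, which tends to $c_2$. With $\mu=y_\zeta-y$, we have $\mu\,\partial_yU\gtrsim\lambda\mu^2$.

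Multiplying the equation by $2\mu R\psi+F\psi$ gives $TJ^0-RJ^1+FB=0$, where

$$
\begin{aligned}
J^0&=T\psi\,(2\mu R\psi+F\psi),\\
J^1&=\mu\big((T\psi)^2+(R\psi)^2-U\psi^2\big)+F\psi R\psi+\tfrac12FF'\psi^2,\\
B&=2(R\psi)^2+\big(\mu\,\partial_yU-\tfrac12(FF')'\big)\psi^2 .
\end{aligned}
$$

Since $(FF')'<0$ at $c_2$, we have $B\gtrsim\psi^2$ for large $\lambda$. Dividing by $F$ and integrating,

$$
\frac d{dt_*}\int_I\frac{J^0-\beta J^1}F\,dy+\big[J^1\big]_{y_A}^{y_H}+\int_IB\,dy=0 .
$$

At the endpoints $J^1=2\mu(T\psi)^2$, whose time integral is controlled by (6.3). The part of $(J^0-\beta J^1)/F$ that is quadratic in derivatives equals

$$
\mu\big(\beta f^{-1}(T\psi)^2-2Ff^{-1}T\psi\,\partial_y\psi-\beta F(\partial_y\psi)^2\big).
$$

The remaining terms are $O(|\psi||T\psi|+F|\psi||\partial_y\psi|+\lambda\psi^2)$. Thus the first integral is $O(E)$, and we obtain the Morawetz estimate

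$$
\int_0^\infty\|\psi\|^2dt_*\lesssim E(0)\lesssim\mathcal E(0).
$$

By (6.3) we also have $\lambda\|\psi(t_*)\|^2\lesssim\mathcal E(0)$. Apply Lemma 6.3 to $D\psi$ and $D'\psi$, whose source is $-V\psi$. This gives

$$
\mathcal E(t_*)\lesssim\lambda\,\mathcal E(0),\qquad \int_0^\infty\mathcal E\,dt_*\lesssim\lambda^2\mathcal E(0).
$$

The first bound holds from any initial time, so

$$
t_*\mathcal E(t_*)\lesssim\lambda\int_0^{t_*}\mathcal E\lesssim\lambda^3\mathcal E(0).
$$

For $t_*\ge1$, iterate this over $N$ intervals of equal length. For $t_*\le1$, use the first bound. Only finitely many eigenvalues remain, and Step 1 covers them. ∎

Let $\langle Z\rangle=(1+Z^2)^{1/2}$. With norms in $L^2(I\times S)$ at time $t_*$, set

$$
\mathcal N_k=\|\langle Z\rangle^kX\|^2+\|\langle Z\rangle^kY\|^2+\|\langle Z\rangle^kT\mathfrak q\|^2+\|\langle Z\rangle^k\partial_y\mathfrak q\|^2+\|\langle Z\rangle^{k+1}\mathfrak q\|^2 .
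$$

**Theorem 6.5.** *Consider an admissible linear perturbation of a subextremal charged C-metric supported by strings. The system (4.1) has a nonincreasing energy equivalent to*

$$
\int_{I\times S}|T\mathfrak q|^2+F|\partial_y\mathfrak q|^2+|Z\mathfrak q|^2+|\mathfrak q|^2 .
$$

*Moreover, for all integers $k,N\ge0$,*

$$
\mathcal N_k(t_*)\lesssim_N(1+t_*)^{-N}\,\mathcal N_{k+3N+1}(0).
$$

*The same statements hold for $\underline X$, $\underline Y$ and $D\underline Y$.*

*Proof.* The first statement is the sum of (6.3) over the eigenbasis.

For the second, work with one coefficient at a time. Proposition 6.4 bounds the terms in $\mathfrak q$, including $\lambda\|\mathfrak q\|^2$. Lemma 6.3 applied to $D'Y=\mathfrak q$ then bounds $\lambda\|Y\|^2$. Applied to $D'X=\partial_1V\,Y$, with $|\partial_1V|^2\lesssim\lambda$, it bounds $\|X\|^2$. Each bound is a multiple of $\lambda^{3N+1}(1+t_*)^{-N}$ times the contribution of this coefficient to $\mathcal N_0(0)$. Multiply by $\lambda^k$ and sum. The last statement follows from Remark 3.2. ∎

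## 7. Mode stability of the linearized Einstein–Maxwell equations

A perturbation is *pure gauge* if it equals $(\mathcal L_Wg,\mathcal L_W\mathbf F)$ for some vector field $W$ on the open exterior, away from the axis.

We use the following classical fact [7]; see also [2]. Suppose that a symmetric spinor $K_{AB}$ satisfies

$$
\nabla_{A'(A}K_{BC)}=0,\qquad \Phi_{A'B'C(A}K_{B)}{}^C=0 .
$$

Then $\xi_{AA'}=\nabla^B{}_{A'}K_{AB}$ is a complex Killing field. The proof expresses $\mathcal L_\xi g$ linearly in the second quantity and the derivative of the first. The statement therefore also holds modulo $O(\epsilon^2)$.

**Lemma 7.1.** *If the invariants $\kappa,\sigma,\kappa',\sigma'$ of a linear perturbation vanish, then $\mathcal L_T^2(\dot g,\dot{\mathbf F})$ is pure gauge.*

*Proof.* We work modulo $O(\epsilon^2)$ in the perturbed spacetime, with aligned dyad $o,\iota$. Let $K_{AB}=\phi_1^{-1/2}o_{(A}\iota_{B)}$.

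The components of $\nabla_{A'(A}K_{BC)}=0$ are the equations $\kappa=\sigma=\kappa'=\sigma'=0$ and the Maxwell equations (2.2), so they hold. The Ricci condition holds because $K_{AB}$ is proportional to the Maxwell spinor. Hence $\xi$ is Killing.

On the background, $\xi$ is a nonzero constant multiple of

$$
\Omega^{-1}(\rho'l-\rho n-\tau'\mathbf m+\tau\bar{\mathbf m})=\partial_t-i\alpha\partial_\varphi .
$$

After normalizing and taking the real part, we obtain a Killing field $T+\epsilon W$. Thus $\mathcal L_T\dot g=-\mathcal L_Wg$.

This field preserves the Ricci tensor, and therefore the Maxwell stress tensor. A non-null field is determined by its stress tensor up to a duality rotation. It follows that

$$
\mathcal L_T\dot{\mathbf F}+\mathcal L_W\mathbf F=\gamma\,{}^\star\mathbf F
$$

for some function $\gamma$. The left side solves Maxwell's equations on the background. Hence $d\gamma\wedge\mathbf F=d\gamma\wedge{}^\star\mathbf F=0$, and $\gamma$ is constant. Applying $\mathcal L_T$ once more gives

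$$
\mathcal L_T^2(\dot g,\dot{\mathbf F})=-\mathcal L_{[T,W]}(g,\mathbf F).\qquad\blacksquare
$$

**Theorem 7.2.** *On a subextremal charged C-metric supported by strings, let $(\dot g,\dot{\mathbf F})$ be a complex linear perturbation with admissible real and imaginary parts. Suppose that*

$$
\mathcal L_T(\dot g,\dot{\mathbf F})=-i\omega\,(\dot g,\dot{\mathbf F}),\qquad \operatorname{Im}\omega\ge0,\quad\omega\ne0 .
$$

*Then $(\dot g,\dot{\mathbf F})$ is pure gauge.*

*Proof.* The invariants of the real and imaginary parts are linear combinations of terms with time dependence $e^{-i\omega t_*}$ and $e^{i\bar\omega t_*}$. By the proof of Theorem 6.5, each of their coefficients in the eigenbasis of $Z$ tends to zero. Since $\operatorname{Im}\omega\ge0$, all eight invariants vanish.

Lemma 7.1, applied to the real and imaginary parts, shows that $\mathcal L_T^2(\dot g,\dot{\mathbf F})=-\omega^2(\dot g,\dot{\mathbf F})$ is pure gauge. Divide by $-\omega^2$. ∎

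## References

1. S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford, 1983.
2. M. J. Cole, J. A. Valiente Kroon, Killing spinors as a characterisation of rotating black hole spacetimes, arXiv:1601.04666.
3. M. Dafermos, G. Holzegel, I. Rodnianski, The linear stability of the Schwarzschild solution to gravitational perturbations, *Acta Math.* 222 (2019).
4. M. Dafermos, I. Rodnianski, The red-shift effect and radiation decay on black hole spacetimes, *Comm. Pure Appl. Math.* 62 (2009).
5. K. Destounis, R. Fontana, F. Mena, Accelerating black holes: quasinormal modes and late-time tails, arXiv:2005.03028.
6. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
7. L. P. Hughston, P. Sommers, The symmetries of Kerr black holes, *Comm. Math. Phys.* 33 (1973).
8. H. Furugori, D. Yoshida, A separation criterion for chiral systems and its application to Plebański–Demiański perturbations, arXiv:2611.21603.
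9. E. Giorgi, Coupled gravitational and electromagnetic perturbations of Reissner–Nordström spacetime in a polarized setting, arXiv:1712.00135.
10. E. Giorgi, The linear stability of Reissner–Nordström spacetime: the full subextremal range, arXiv:1910.05630.
11. E. Giorgi, Electromagnetic-gravitational perturbations of Kerr–Newman spacetime: the Teukolsky and Regge–Wheeler equations, *J. Hyperbolic Differ. Equ.* 19 (2022).
12. F. Gray, H. Ovcharenko, Separability of coupled gravitational perturbations in Plebański–Demiański spacetimes, arXiv:2611.18200.
13. P. Hintz, Non-linear stability of the Kerr–Newman–de Sitter family of charged black holes, *Ann. PDE* 4 (2018).
14. P. Hintz, Perturbations of Kerr–Newman black holes: separation and mode stability, arXiv:2609.33661.
15. A. Ishibashi, H. Kodama, Stability of higher-dimensional Schwarzschild black holes, arXiv:hep-th/0305185.
16. D. Kofroň, Separability of test fields equations on the C-metric background, arXiv:1603.01451.
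17. V. Moncrief, Stability of Reissner–Nordström black holes, *Phys. Rev. D* 10 (1974).
18. R. Penrose, W. Rindler, *Spinors and Space-Time*, Vol. 1, Cambridge, 1984.
19. F. Silva, Fields on accelerating and super accelerating black holes: stability, quasinormal modes, greybody factors and strong cosmic censorship, arXiv:2610.28796.
20. J. B. Griffiths, J. Podolský, *Exact Space-Times in Einstein's General Relativity*, Cambridge, 2009.
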